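# Drawing Planar Graphs on Fewer Lines in 3-Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of lines needed to cover a crossing-free straight-line drawing of an $n$-vertex graph. Chaplick, Fleszar, Lipp, Ravsky, Verbitsky, and Wolff found planar graphs that need $\Omega(n)$ lines in the plane but only $O(n^{2/3})$ lines in 3-space. We strengthen this result as follows.

- We widen the gap: there are planar graphs that need $\Omega(n)$ lines in the plane but only $O(n^{5/8})$ lines in 3-space.
- We show that $O(n^{2/3})$ lines in 3-space suffice for *every* planar graph of bounded degree, and more generally for bounded-degree graphs that exclude a fixed minor.
- We prove that the latter bound is tight, already for planar graphs of maximum degree 3.

## 1 Introduction

A planar graph does not need a third dimension to avoid crossings. Suppose, however, that we pay for every line that carries an edge. How much can we save by leaving the plane? For example, the nested-triangles graph $T_k=C_3\times P_k$, which has $n=3k$ vertices, needs $n/2$ lines in the plane. Chaplick et al. [1] folded it into a cube and covered it with $O(n^{2/3})$ lines. It is natural to ask whether other graphs have a larger gap, and which graphs can be folded equally well. We use the terminology of [1].

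**Definition 1.** The *line cover number* $\rho^1_d(G)$ is the least number of lines in $\mathbb R^d$ whose union contains a crossing-free straight-line drawing of $G$.

**Related work.** Besides the example above, Chaplick et al. [1] proved that $\rho^1_3(G)\ge \operatorname{tw}(G)/3$, where $\operatorname{tw}$ denotes treewidth. They later showed that computing $\rho^1_2$ and $\rho^1_3$ is $\exists\mathbb R$-hard [2]. Much of the subsequent work concerns covering only the vertices, or covering by planes [3, 4, 5]. To our knowledge, the exponent $2/3$ in the gap has not been improved, and no bound $\rho^1_3(G)=o(n)$ was known for all planar graphs of bounded degree. The latter question is recorded in the arXiv source of [1]. Compact grid drawings, such as those of Balogh and White [6], put the vertices on few lines but do not control the lines spanned by the edges.

**Our contribution.** First, we construct planar graphs with $\rho^1_2(G)=\Omega(n)$ and $\rho^1_3(G)=\Theta(n^{5/8})$ (Theorem 10). They arise from the nested triangles of [1] by inserting ladders. In the plane, convexity forces many private lines for each ladder. In 3-space, the ladders can share lines.

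Second, we prove that $\rho^1_3(G)\le\Delta^{O(1)}n^{2/3}$ for all graphs of maximum degree $\Delta\ge2$ in any proper minor-closed class. The proof also applies to bounded-degree graphs with small separators (Theorem 2). This gives a partial converse to the treewidth bound of [1] (Corollary 3).

Third, we show that $\rho^1_3(T_k)=\Omega(n^{2/3})$, so a wider gap requires a different graph. It follows in the same way that, for every fixed $\Delta\ge3$, the worst case for planar graphs of maximum degree at most $\Delta$ is $\Theta(n^{2/3})$ (Theorem 11).

We do not determine the largest possible gap; see Section 4. Three lemmas from Section 2 are proved in Appendix A. The proof of Theorem 10 does not depend on Section 2.

**Notation.** Throughout, $G$ has $n$ vertices and maximum degree at most $\Delta$, where $\Delta\ge2$. We write $d(\cdot,\cdot)$ for distance in $G$. Logarithms are binary unless a base is given. For an integer vector $F$, $\gcd F$ is the greatest common divisor of its coordinates.

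## 2 The Line Cover Number of Graphs with Small Separators ($\mathbb R^3$)

Let $0<\beta<1$. A *$\beta$-class* is a subgraph-closed class whose $m$-vertex members have treewidth $O(m^\beta)$. Every proper minor-closed class is a $\frac12$-class [7].

**Theorem 2.**

(a) For every proper minor-closed class there is a constant $C$ such that all its members satisfy $\rho^1_3(G)\le \Delta^C n^{2/3}$.

(b) In a $\beta$-class of bounded degree with $\beta<2/3$, we have $\rho^1_3(G)=O(n^{2/3})$.

(c) In a $\beta$-class of bounded degree with $\beta\ge2/3$, we have $\rho^1_3(G)=O(n^{\beta+\eta})$ for every $\eta>0$.

Stars show that a factor polynomial in $\Delta$ is necessary in (a). Together with $\rho^1_3(G)\ge\operatorname{tw}(G)/3$, the theorem gives the following.

**Corollary 3.** For a subgraph-closed class of bounded degree, let $\tau$ and $\varrho$ be the infima of the exponents $x\ge0$ with $\operatorname{tw}(G)=O(n^x)$ and $\rho^1_3(G)=O(n^x)$, respectively. Then $\tau\le\varrho\le\max\{\tau,2/3\}$.

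To prove Theorem 2, we place $G$ in a cubic grid by recursive separation, as in three-dimensional circuit layout [8]. Vertices near the separators chosen early go to coarse sublattices. This is related to the tree embeddings of Bhatt et al. [9]. The additional difficulty here is that edges must be straight and have few directions. The next definition records what we need before crossings are removed.

**Definition 4.** Let $0<\theta<1$ and $0<\gamma\le1/200$, and let $\ell_0\le h$ be positive integers. Put $\sigma_\ell=2^{\lceil\theta\ell\rceil}$. A *$(\theta,\gamma,\ell_0,h)$-layout* assigns to each vertex $v$ a *level* $\ell(v)\in\{\ell_0,\dots,h\}$, a *position* $f(v)\in\sigma_{\ell(v)}\mathbb Z^3\cap[0,2^h)^3$, and a *color* $\chi(v)$, subject to the following conditions.

- **(L1)** If $uv$ is an edge and $\ell(u)\le\ell(v)$, then $\ell(u)\ge(1-\gamma)\ell(v)$ and $\|f(v)-f(u)\|_\infty<2^{\ell(v)}$.
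- **(L2)** The color determines the level, and at most $2^{\gamma\ell}$ colors have level $\ell$.
- **(L3)** Distinct vertices of the same color are non-adjacent and have different positions.
- **(L4)** For an edge $uv$, the pair $(\chi(u),\chi(v))$ determines $f(v)-f(u)$.

A partition of $V(G)$ *cuts* an edge if its ends lie in different parts. An *$(\varepsilon,K,\mu)$-system* is a sequence of $K\ge1$ partitions $\mathcal P_0,\dots,\mathcal P_{K-1}$ into parts of size at most $\mu$, such that every edge is cut by at most $\varepsilon K$ of them.

**Lemma 5.** Fix $\varepsilon>0$.

(a) Every member of a fixed proper minor-closed class has an $(\varepsilon,K,\mu)$-system with $K=O(1)$ and $\mu=\Delta^{O(1)}$.

(b) Every member of a fixed $\beta$-class of bounded degree has one with $K,\mu=O(1)$.

**Lemma 6.** There is an absolute constant $C_0\ge2$ with the following property. Fix a $\beta$-class and $\varepsilon>0$ such that $\theta:=1-\beta-2\varepsilon>0$ and $\gamma:=C_0\varepsilon\le1/200$. Then there is a constant $C_1$ such that every member with an $(\varepsilon,K,\mu)$-system has a $(\theta,\gamma,\ell_0,h)$-layout whenever
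$$\ell_0\ge C_1\bigl(K+\log(\Delta\mu)\bigr)\qquad\text{and}\qquad h=\ell_0+\lceil\log_8 n\rceil .$$

**Lemma 7.** If $G$ has a $(\theta,\gamma,\ell_0,h)$-layout and $\ell_0$ is sufficiently large in terms of $\gamma$, then
$$\rho^1_3(G)\le 1+4^h\sum_{\ell=\ell_0}^{h}2^{(1-3\theta+106\gamma)\ell}.$$

*Proof of Theorem 2.* Apply the three lemmas with a small fixed $\varepsilon$ and with $\ell_0=O(\log\Delta)$. Then $2^h\le\Delta^{O(1)}n^{1/3}$ and
$$1-3\theta+106\gamma=3\beta-2+(6+106C_0)\varepsilon .$$
If $\beta<2/3$, this number is negative for small $\varepsilon$. Hence $\rho^1_3(G)=O(4^h)$, which proves (a) and (b). If $\beta\ge2/3$, the sum is within a constant factor of its last term. Hence $\rho^1_3(G)=O(2^{(3\beta+O(\varepsilon))h})$, which proves (c). ∎

## 3 The Line Cover Numbers of Planar Graphs ($\mathbb R^2$ and $\mathbb R^3$)

The graph $T_k$ consists of triangles $t_i=a_ib_ic_i$, $1\le i\le k$, and the *links* $a_ia_{i+1}$, $b_ib_{i+1}$, $c_ic_{i+1}$.

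We also use a planar variant $T'_k$ of maximum degree 3, similar to Eppstein's nested hexagons [4]. It consists of 8-cycles $z_{i,1}\dots z_{i,8}$, $1\le i\le k$, with chords $z_{i,1}z_{i,3}$, and the links $z_{i,2}z_{i+1,4}$, $z_{i,5}z_{i+1,6}$, $z_{i,7}z_{i+1,8}$.

In either graph, let $Z_i$ be the $i$-th cycle, that is, $t_i$ or the $i$-th 8-cycle. The subgraph induced by its vertices is the $i$-th *layer*. A *nest* in a plane drawing is a sequence of disjoint cycles, each inside its predecessor.

**Lemma 8.** In every plane drawing of $T_k$ or $T'_k$, there is an $m$ such that $Z_m,\dots,Z_k$ and $Z_{m-1},\dots,Z_1$ are nests. The second may be empty.

*Proof.* Let $1<i<k$. The cycle $Z_i$ contains three disjoint paths (single vertices in $T_k$), each linked to both $Z_{i-1}$ and $Z_{i+1}$. If these two cycles were on the same side of $Z_i$, a new vertex on the other side, joined to the three paths, would give a planar $K_{3,3}$-minor. So $Z_i$ separates $Z_{i-1}$ from $Z_{i+1}$.

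In particular, if $Z_i$ lies inside $Z_{i-1}$, then $Z_{i+1}$ lies inside $Z_i$. Let $m$ be the first index such that $Z_{m+1}$ lies inside $Z_m$, or $m=k$ if there is none. Then $Z_m,\dots,Z_k$ is a nest. For $1<i<m$, the cycle $Z_{i+1}$ is outside $Z_i$, so $Z_{i-1}$ is inside. ∎

### 3.1 A Wider Gap ($\rho^1_2$ versus $\rho^1_3$)

The lower bound in [1] uses the three lines that bound each triangle. The next lemma lets us charge many more lines to one triangle.

**Lemma 9.** Suppose that a plane straight-line drawing contains a triangle $t=abc$ and $\alpha$ internally disjoint paths of length 3 from $a$ to $b$, all lying outside $t$ except for their ends. Then at least $\alpha/5$ distinct lines contain an edge of these paths and miss the interior of $t$.

*Proof.* We select one edge from each path $auvb$. If the line $au$ or the line $bv$ misses the interior of $t$, we select such an edge.

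Otherwise, we use barycentric coordinates $(\lambda_a,\lambda_b,\lambda_c)$ with respect to $t$. The line $au$ meets the interior of $t$ but the segment $au$ does not, so $a$ lies between $u$ and an interior point of $t$. Thus the coordinates of $u$ have signs $(+,-,-)$. Likewise, those of $v$ have signs $(-,+,-)$. On the line $uv$, we therefore have $\lambda_c<0$ on the segment $uv$, $\lambda_a<0$ beyond $v$, and $\lambda_b<0$ beyond $u$. So this line misses $t$, and we select $uv$. Note that this edge contains, in its interior, the unique point of its line with $\lambda_a=0$.

Consequently, a line contains at most one selected middle edge. It also contains at most two edges at $a$ and at most two edges at $b$. ∎

Inserting a *ladder* between $t_i$ and $t_{i+1}$ means adding

- two paths $u_1\dots u_{2\alpha}$ and $v_1\dots v_{2\alpha}$, the *rails*;
- the *rungs* $u_sv_s$ for $1\le s\le2\alpha$;
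- the *spokes* $a_iu_s$, $b_iv_s$ for $s\le\alpha$, and $a_{i+1}u_s$, $b_{i+1}v_s$ for $s>\alpha$.

The ladder fits into the face $a_ib_ib_{i+1}a_{i+1}$ of $T_k$.

Let $\alpha\ge2$ and $r\ge\alpha^2$ be integers, and put $B=\alpha r^2$ and $k=B(r+2)-1$. Divide $T_k$ into $B$ *blocks* of $r+1$ consecutive triangles, with one *spare* triangle between any two consecutive blocks. Insert a ladder between any two consecutive triangles of the same block, and call the result $G_{\alpha,r}$. This graph is planar, has bounded treewidth and maximum degree $2\alpha+4$, and has
$$n=3k+4\alpha Br=\Theta(\alpha^2r^3)$$
vertices.

**Theorem 10.**

(a) We have $\rho^1_2(G_{\alpha,r})=\Omega(n)$ and $\rho^1_3(G_{\alpha,r})=O(n^{2/3}\alpha^{-1/3})$, with absolute implied constants.

(b) There are infinitely many planar graphs with $\rho^1_2(G)=\Omega(n)$ and $\rho^1_3(G)=\Theta(n^{5/8})$.

*Proof.* For (a), it is enough to show that

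(i) $\rho^1_2(G_{\alpha,r})\ge\alpha(Br-1)/10$, and

(ii) $\rho^1_3(G_{\alpha,r})=O(\alpha r^2)$.

*Bound (i).* Fix a plane drawing. For one of the two nests of Lemma 8, at least $(Br-1)/2$ ladders join consecutive triangles of that nest. Consider such a ladder, with outer triangle $t$ and inner triangle $t'$. It is connected and adjacent to both triangles, so it lies inside $t$ and outside $t'$.

The ladder provides $\alpha$ internally disjoint paths of length 3 between two corners of $t'$. By Lemma 9, at least $\alpha/5$ lines of any cover meet the interior of $t$ and miss that of $t'$. For each of these lines, $t$ is the last triangle of the nest whose interior it meets. Hence different ladders of the nest yield different lines, and (i) follows.

*Bound (ii).* We first draw a single block in the $xy$-plane. Number its triangles $r,\dots,2r$ and put
$$a_i=(-i,-i),\qquad b_i=(i,-i),\qquad c_i=(0,i).$$
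Let $\delta=1/(3\alpha)$ and $e_s=(5r+s,\,s)$. For the ladder between $t_i$ and $t_{i+1}$, place $u_1,\dots,u_{2\alpha}$, in this order, at
$$a_i+\delta e_{-1},\ \dots,\ a_i+\delta e_{-\alpha},\quad a_{i+1}+\delta e_{\alpha},\ \dots,\ a_{i+1}+\delta e_1 .$$
Let $v_s$ be the mirror image of $u_s$ in the $y$-axis.

The vertices $u_s$ lie on the line $x-y=5r\delta$, at decreasing heights between $-i$ and $-i-1$. Since $0<5r\delta<r$, this line and its mirror image cut the trapezoid $a_ib_ib_{i+1}a_{i+1}$ into two parallelograms and a middle trapezoid. The rungs are horizontal and lie in the middle trapezoid. In each parallelogram, the spokes form two fans, one in the upper third and one in the lower third. So the drawing of the block is crossing-free. It lies in $[-2r,2r]^2$.

Draw the $B$ blocks as the disjoint translates of this drawing by the vectors $5r(p,q)$, for integers $0\le p<\alpha r$ and $0\le q<r$. All points used satisfy $|x|\le5\alpha r^2$ and $|y|\le5r^2$.

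Next, add the vertices of the spare triangles one at a time, each outside all planes spanned by earlier vertices. This creates no crossing. Indeed, a new edge is skew to every earlier edge unless its old end lies on the line of that edge, and then it meets this line only in its old end.

It remains to count lines.

- The spare triangles and their links need $O(B)$ lines. The links and rails inside a block lie on five lines, which gives another $O(B)$.
- The rungs and the sides $a_ib_i$ are horizontal, with $y\in\delta\mathbb Z$. They need $O(\alpha r^2)$ lines.
- The other sides lie on lines $y\pm2x=j$ with integers $|j|=O(\alpha r^2)$.
- A spoke at a vertex $a_i$ has direction $e_s$ for some $1\le|s|\le\alpha$. The function
$$\phi_s(x,y)=y-s\,\frac{x-y}{5r}$$
is constant in this direction. At every translate of $a_i$, the number $x-y$ is a multiple of $5r$. So $\phi_s$ takes an integer value there, of absolute value at most $5r^2+2\alpha^2r\le7r^2$. These spokes therefore need $O(\alpha r^2)$ lines in total. The same holds for the spokes at the vertices $b_i$, with $x$ replaced by $-x$.

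This proves (ii), and hence (a).

For (b), take $r=\alpha^2$. Then $n=\Theta(\alpha^8)$ and $\rho^1_3(G_{\alpha,r})=O(\alpha^5)$. Conversely, in any drawing on $L$ lines, $\Omega(\alpha^7)$ vertices each lie on at least $\alpha$ of the lines. By the Szemerédi–Trotter theorem [10], applied to a generic projection, there are only $O(L^2/\alpha^3+L/\alpha)$ such points. Hence $L=\Omega(\alpha^5)$. ∎

The lines that carry the spokes form affine copies of Elekes's extremal configuration for the Szemerédi–Trotter theorem [11].

### 3.2 The Worst Case for Bounded Degree ($\rho^1_3$)

A *regulus* is a doubly ruled quadric surface. It contains no triangle, and a line not contained in it meets it at most twice. We use the following theorem of Guth and Katz [12]: a set of at most $L$ lines in $\mathbb R^3$, with at most $\sqrt L$ in any plane or regulus, has $O(L^{3/2})$ intersection points.

**Theorem 11.**

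(a) Both $\rho^1_3(T_k)$ and $\rho^1_3(T'_k)$ are $\Theta(k^{2/3})$.

(b) For every fixed $\Delta\ge3$, the maximum of $\rho^1_3(G)$ over all $n$-vertex planar graphs of maximum degree at most $\Delta$ is $\Theta(n^{2/3})$.

*Proof.* By Theorem 2, it suffices to prove the lower bound in (a). Suppose that one of the two graphs is drawn on a set $\mathcal L$ of $L$ lines. We show that $k=O(L^{3/2})$.

As long as some plane or regulus contains more than $\sqrt L$ of the remaining lines, add this surface to a family $\mathcal S$ and discard those lines. At the end, $|\mathcal S|\le\sqrt L$. Call a point *exceptional* if it lies on two remaining lines, or on a surface $S\in\mathcal S$ and a line of $\mathcal L$ not contained in $S$. There are $O(L^{3/2})$ exceptional points.

Consider a layer without exceptional vertices. It contains a triangle. A corner of this triangle lies on two lines of $\mathcal L$, and one of them was discarded. So the corner lies on some $S\in\mathcal S$. Every edge at a non-exceptional vertex on $S$ lies in $S$, so by connectivity the whole layer lies in $S$. Since the layer contains a triangle, $S$ is a plane. It remains to count the layers contained in the planes of $\mathcal S$.

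Let $\Pi\in\mathcal S$ be a plane that contains $L_\Pi$ lines of $\mathcal L$. The layers in $\Pi$ form maximal runs of consecutive layers. If a run ends with layer $i<k$, then some vertex of layer $i$ or $i+1$ lies in $\Pi$ and has an edge leaving $\Pi$. Different runs give different such vertices, and each line not in $\Pi$ accounts for at most one of them. So there are at most $L+1$ runs. By Lemma 8, their cycles form at most $2L+2$ nests.

Let $N_1,\dots,N_s$ be one of these nests. A generic ray in $\Pi$ starting inside $N_s$ crosses an edge of each $N_j$. The lines $g_1,\dots,g_s$ of these edges are distinct. For $i<j$, the line $g_j$ contains a point inside $N_i$. Its last common point with $N_i$, in either direction, lies on an edge of $N_i$ whose line $g'$ differs from $g_j$. The ordered pair $(g_j,g')$ determines this point, hence $N_i$, hence the nest, and hence $j$.

Summing over the nests in $\Pi$, we get $\sum\binom s2\le L_\Pi^2$. By the Cauchy–Schwarz inequality, $\Pi$ contains $O(L+\sqrt L\,L_\Pi)$ layers. Two planes share at most one line, so $\sum_\Pi L_\Pi\le L+|\mathcal S|^2\le2L$. Summing over the planes gives $k=O(L^{3/2})$. ∎

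## 4 Conclusion and Open Problems

Theorem 11 settles the worst case of $\rho^1_3$ for planar graphs of bounded degree. The largest gap between $\rho^1_2$ and $\rho^1_3$ remains unknown. The proof of the segment number bound in [1] gives $\rho^1_2(G)=O(\rho^1_3(G)^2)$ for connected planar graphs. So the best exponent in Theorem 10(b), for connected graphs, lies between $1/2$ and $5/8$.

**Problem 12.** Does $\rho^1_2(G)=O(\rho^1_3(G)^{8/5})$ hold for all planar graphs? Can $8/5$ be replaced by $3/2$ for bounded degree?

By Theorem 10(a), the exponent $3/2$ fails as soon as the degree is allowed to grow. It would also be interesting to find the correct dependence on $\Delta$ in Theorem 2(a).

## References

1. S. Chaplick, K. Fleszar, F. Lipp, A. Ravsky, O. Verbitsky, A. Wolff. Drawing graphs on few lines and few planes. GD 2016; *J. Comput. Geom.* 11(1), 2020. arXiv:1607.01196.
2. S. Chaplick, K. Fleszar, F. Lipp, A. Ravsky, O. Verbitsky, A. Wolff. The complexity of drawing graphs on few lines and few planes. *J. Graph Algorithms Appl.* 27(6):459–488, 2023.
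3. T. Biedl, S. Felsner, H. Meijer, A. Wolff. Line and plane cover numbers revisited. GD 2019. arXiv:1908.07647.
4. D. Eppstein. Cubic planar graphs that cannot be drawn on few lines. *J. Comput. Geom.* 12(1):178–197, 2021.
5. S. Felsner. 4-connected triangulations on few lines. GD 2019. arXiv:1908.04524.
6. J. Balogh, E. P. White. Grid-drawings of graphs in three-dimensions. arXiv:2404.02369.
7. N. Alon, P. Seymour, R. Thomas. A separator theorem for nonplanar graphs. *J. Amer. Math. Soc.* 3:801–808, 1990.
8. F. T. Leighton, A. L. Rosenberg. Three-dimensional circuit layouts. *SIAM J. Comput.* 15:793–813, 1986.
9. S. N. Bhatt, F. R. K. Chung, F. T. Leighton, A. L. Rosenberg. Universal graphs for bounded-degree trees and planar graphs. *SIAM J. Discrete Math.* 2:145–155, 1989.
10. E. Szemerédi, W. T. Trotter. Extremal problems in discrete geometry. *Combinatorica* 3:381–392, 1983.
11. G. Elekes. Sums versus products in number theory, algebra and Erdős geometry. In *Paul Erdős and His Mathematics II*, 2002.
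12. L. Guth, N. H. Katz. On the Erdős distinct distances problem in the plane. *Ann. of Math.* 181:155–190, 2015.
13. M. Bonamy, N. Bousquet, L. Esperet, C. Groenland, C.-H. Liu, F. Pirot, A. Scott. Asymptotic dimension of minor-closed families and Assouad–Nagata dimension of surfaces. *J. Eur. Math. Soc.* 26, 2024. arXiv:2012.02435.
14. Z. Dvořák. Sublinear separators, fragility and subexponential expansion. *European J. Combin.* 52:103–119, 2016.
15. J. Kleinberg, É. Tardos. Approximation algorithms for classification problems with pairwise relationships. *J. ACM* 49:616–639, 2002.
16. J. Beck, T. Fiala. "Integer-making" theorems. *Discrete Appl. Math.* 3:1–8, 1981.

## Appendix A. Graphs with Small Separators: Proofs

### A.1 Partitions That Rarely Cut an Edge

*Proof of Lemma 5.* (a) Proper minor-closed classes have asymptotic dimension at most 2 [13]. This means that there is a function $\varphi$, depending only on the class, with the following property. For every $r$, the set $V(G)$ is covered by three families $\mathcal U_1,\mathcal U_2,\mathcal U_3$ of sets of diameter at most $\varphi(r)$ in $G$, such that distinct sets of the same family are at distance more than $r$.

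Take $K=\lceil3/\varepsilon\rceil$ and $r=2K$, and let $U_i=\bigcup\mathcal U_i$. For $0\le t<K$, label each vertex $v$ with the least $i$ such that $d(v,U_i)\le t$. Let $\mathcal P_t$ consist of the components of the subgraphs induced by the three labels.

If $\mathcal P_t$ cuts an edge $uv$, then $\{d(u,U_i),d(v,U_i)\}=\{t,t+1\}$ for some $i$. This happens for at most three values of $t$. Since $2t+1\le r$, each part lies within distance $t$ of a single set of one family. It therefore has diameter at most $\varphi(r)+2K$ in $G$, and size $\Delta^{O(1)}$.

(b) Dvořák [14] proved the following for such a class. For every $\eta>0$ there is a $\mu$ such that every member $G$ has a random vertex set $X$ for which each vertex lies in $X$ with probability at most $\eta$, and all components of $G-X$ have at most $\mu$ vertices.

Take $\eta=\varepsilon/8$. Partition $V(G)$ into these components and the singletons of $X$, and let $p_A$ be the probability that $A$ is a part. Then $\sum_{A\ni v}p_A=1$ for every vertex $v$, and $\sum_{A\ni u,v}p_A\ge1-2\eta$ for every edge $uv$.

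We make this distribution local by correlated rounding (cf. [15]). Give each $A$ with $p_A>0$ an independent exponential clock of rate $p_A$. Each vertex chooses the earliest set that contains it, and vertices with the same choice form a part. An edge is not cut if the earliest set meeting it contains both ends. This has probability at least $(1-2\eta)/(1+2\eta)\ge1-\varepsilon/2$.

Take $K$ independent partitions of this kind. By Hoeffding's inequality, a given edge is cut more than $\varepsilon K$ times with probability at most $e^{-\varepsilon^2K/2}$. The sets $A$ are connected and have at most $\mu$ vertices, so this event is mutually independent of the events for edges at distance at least $\mu$. The number of the other edges is bounded independently of $G$ and $K$. For a large constant $K$, the Lovász local lemma gives the required system. ∎

### A.2 Constructing a Layout

*Proof of Lemma 6.* We choose $C_1$ so large that $\ell_0\ge2\varepsilon^{-2}\log\Delta$ and, for all $\ell\ge\ell_0$,
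$$K\le\varepsilon\ell\qquad\text{and}\qquad \ell,\Delta,\mu\le2^{\varepsilon\ell}.$$
All constants in exponents of the form $O(\varepsilon\ell)$ below are absolute.

We use a standard splitting property. There is a constant $c$ such that every set $C\subseteq V(G)$ with positive vertex weights can be partitioned into a set $S_C$ of size at most $c|C|^\beta$ and eight parts, each having at most one eighth of the weight, with no edges between different parts.

To see this, note that recursive balanced separation gives a path decomposition of $G[C]$ with bags of size $O(|C|^\beta)$. Order the vertices by their first bags. Take the seven vertices at which the cumulative weight first reaches $\frac18,\dots,\frac78$ of the total, and let $S_C$ be the union of their first bags. The eight intervals of the order, with $S_C$ removed, are the parts.

The positions will have the form $f(v)=\sum_{j<h}2^jx_j(v)$, with *digits* $x_j(v)\in\{0,1\}^3$.

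*Step 1: levels and high digits.* We maintain real numbers $y(v)$, initially equal to $\ell_0$, such that
$$y(u)\ge(1-\varepsilon)y(v)\quad\text{for all adjacent }u,v. \tag{1}$$
The current level of $v$ is $\ell(v)=\lceil y(v)\rceil$, and its weight is $8^{\theta\ell(v)}$.

We perform rounds $j=h,h-1,\dots,\ell_0+1$. At the start of round $j$, the vertices of level at most $j$ are partitioned into *$j$-cells*, with no edges between different cells. The only $h$-cell is $V(G)$. In round $j$, split every $j$-cell $C$ as above, and update
$$y(v)\leftarrow\max\bigl\{y(v),\ (1-\varepsilon)^{d(v,S_C)}j\bigr\}\qquad\text{for all }v\in V(G).$$
This preserves (1). It changes nothing outside $C$, because a path that leaves $C$ passes through a vertex with $y>j$, and (1) applies from there.

Now $S_C$ has level $j$. Remove all vertices of level $j$ from the eight parts. What remains of these parts are the $(j-1)$-cells, and they receive the eight different values of $x_{j-1}$. Later rounds do not change a level that is at least $j$.

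Next we bound the weights. A vertex at distance $d$ from $S_C$ is affected only if $(1-\varepsilon)^dj>\ell_0$, which implies $d<j/(\varepsilon\ell_0)$. So the number of affected vertices is at most
$$|S_C|\,\Delta^{2j/(\varepsilon\ell_0)}\le|S_C|\,2^{\varepsilon j}.$$
Let $W_j$ be the largest weight of a $j$-cell when it is created. Then $W_h\le8^h$. If $W_j\le2\cdot8^j$, then $|C|\le2\cdot8^j$, and the update adds weight at most
$$c\,(2\cdot8^j)^\beta\,2^{\varepsilon j}\,8^{\theta j}\le2c\cdot8^{(1-\varepsilon)j}$$
to $C$. Hence
$$W_{j-1}/8^{j-1}\le W_j/8^j+16c\cdot8^{-\varepsilon j}.$$
For large $C_1$, we have $\sum_{j\ge\ell_0}16c\cdot8^{-\varepsilon j}\le1$. Thus $W_j\le2\cdot8^j$ for all $j$, and even after its update a $j$-cell weighs at most $3\cdot8^j$.

At the end, every vertex $v$ has digits $x_j(v)$ for all $j\ge\ell(v)$. At most $3\cdot8^{(1-\theta)\ell}$ vertices of level $\ell$ share the same digits.

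If $uv$ is an edge with $\ell(u)\le\ell(v)=\ell$, then both ends lie in the same $\ell$-cell, so their digits with $j\ge\ell$ agree. Moreover, (1) gives $\ell(u)\ge(1-\varepsilon)(\ell-1)\ge(1-2\varepsilon)\ell$. This proves (L1), however the other digits are chosen.

*Step 2: low digits.* Let $\lambda(v)=\lceil\theta\ell(v)\rceil$, and put $x_j(v)=0$ for $j<\lambda(v)$. This ensures $f(v)\in\sigma_{\ell(v)}\mathbb Z^3$. Call $v$ *active at $j$* if $\lambda(v)\le j<\ell(v)$.

For decreasing $j$, we choose the three bits of $x_j$ one after another. Each bit will be the same for all active vertices in a part of $\mathcal P_{j\bmod K}$. A *group* is a maximal set of active vertices with the same level and the same bits so far.

For each group and each $t\in\{1,\dots,\mu\}$, form the set of parts that meet the group in at least $t$ vertices. Every part belongs to at most $\mu$ of these sets. By the Beck–Fiala theorem [16], the parts have a 2-coloring in which every such set has imbalance less than $2\mu$. Use this coloring as the next bit. Summing over $t$ shows that a group of size $m$ splits into groups of size at most $m/2+\mu^2$.

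A vertex of level $\ell$ takes part in $3(\ell-\lceil\theta\ell\rceil)$ such splits. So the number of vertices of level $\ell$ at any one position is at most
$$3\cdot8^{(1-\theta)\ell-\ell+\lceil\theta\ell\rceil}+2\mu^2\le24+2\mu^2. \tag{2}$$

*Step 3: few differences.* Let $uv$ be an edge with $\ell(u)\le\ell(v)=\ell$. The digits $x_j(u)$ and $x_j(v)$ can differ only if

- $\lambda(u)\le j<\lambda(v)$, or
- $\ell(u)\le j<\ell$, or
- $j<\ell$ and $\mathcal P_{j\bmod K}$ cuts $uv$.

These are at most $(2\varepsilon\ell+1)+2\varepsilon\ell+\varepsilon K(\ell/K+1)\le7\varepsilon\ell$ indices. For given $\ell$, there are at most $\ell\,2^K$ possible index sets. Hence the difference $f(v)-f(u)$ takes at most $\ell\,2^K27^{7\varepsilon\ell}=2^{O(\varepsilon\ell)}$ values over all such edges.

*Step 4: colors.* For each $k$ with $2^{k+2}>\ell_0$, let $\mathcal D_k$ be the set of differences $\pm(f(v)-f(u))$ over the edges whose two levels lie in $[2^k,2^{k+2})$. By Step 3, $|\mathcal D_k|\le2^{O(\varepsilon2^k)}$.

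Two distinct vectors of $\mathcal D_k$ are congruent modulo at most $2^{k+2}$ primes. So among the first $2^{k+2}|\mathcal D_k|^2+1$ primes there is a prime $p_k$ modulo which all vectors of $\mathcal D_k$ are distinct. It satisfies $p_k\le2^{O(\varepsilon2^k)}$.

By (2), we can greedily assign labels $\iota(v)$ from a set of size $\Delta+24+2\mu^2$ so that two vertices get different labels if they are adjacent, or if they have the same level and position. For $2^k\le\ell(v)<2^{k+1}$, define
$$\chi(v)=\bigl(\ell(v),\ \iota(v),\ f(v)\bmod p_{k-1}p_k\bigr).$$
There are $2^{O(\varepsilon\ell)}$ colors of level $\ell$. This gives (L2) for a suitable absolute constant $C_0$, and (L3) follows from the choice of $\iota$.

Finally, suppose that the lower level of an edge lies in $[2^k,2^{k+1})$. Then both levels lie in $[2^k,2^{k+2})$, so the colors of both ends record their positions modulo $p_k$. They therefore determine the difference, which belongs to $\mathcal D_k$. This proves (L4). ∎

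### A.3 Removing Crossings and Counting Lines

*Proof of Lemma 7.* Isolated vertices can be put on one extra line, so assume that there are none. Random placement is a familiar way to avoid crossings in 3-space [1, 6]. Here all vertices of one color move together, so that edges with the same two colors stay parallel.

Let $q_\ell$ be the least power of 3 that is at least $2^{100\gamma\ell}$. For a color $a$ of level $\ell$, write $q_a=q_\ell$ and $\sigma_a=\sigma_\ell$. Independently for each color, choose $\xi_a\in\{0,\dots,q_a-1\}^3$ uniformly, and put $o_a=\sigma_a\xi_a/q_a$. Draw $v$ at $f(v)+o_{\chi(v)}$.

The *type* of an oriented edge is its ordered pair of colors. By (L4), all edges of one type are drawn with the same vector. We consider two types at a time, with vectors $D$ and $D'$. Let $\ell$ be the highest level of their colors, and put $R=2^{\gamma\ell}$ and $Q=q_\ell$. Then $R^{100}\le Q\le3R^{100}$.

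Since $\ell_0$ is large, we may assume that $R\ge18\ell^4$. By the divisor bound, we may also assume that every non-zero integer of absolute value at most $2\cdot16^\ell$ has at most $R$ positive divisors.

*Case 1: the types are $(a,b)$ and $(a,b')$, possibly with $b=b'$.* By (L1), all three levels are at least $(1-2\gamma)\ell$. Hence $q_a,q_b,q_{b'}\ge R^{99}$. Let $\sigma=\min\{\sigma_a,\sigma_b,\sigma_{b'}\}$, and put $F=QD/\sigma$ and $F'=QD'/\sigma$. These are integer vectors with
$$\|F\|_\infty,\ \|F'\|_\infty\le 2^{\ell+1}Q/\sigma\le4^\ell. \tag{3}$$
Call the pair of types *good* if $0<\gcd F<Q$ and, in case $b\ne b'$, also $0<\gcd(F\times F')<Q$.

A good pair causes no crossing. Indeed, let $uv$ and $u'v'$ be edges of these two types. A common point of the two segments gives $s,t\in[0,1]$ with
$$sF-tF'=Q\bigl(f(u')-f(u)\bigr)/\sigma\in Q\mathbb Z^3 .$$
If $b\ne b'$, taking the cross product with $F'$ yields $s\gcd(F\times F')\in Q\mathbb Z$. So $s=0$, and likewise $t=0$. Then $u=u'$ by (L3), and the common point is this common end. If $b=b'$, then $(s-t)\gcd F\in Q\mathbb Z$. So $s=t$, and the two edges are identical by (L3) and (L4).

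We now bound the probability that the pair is not good. Fix $\xi_a$. The coordinates of $F$, together with those of $F'$ if $b\ne b'$, are independent. Each is uniform on an arithmetic progression of length at least $R^{99}$. For $F$, the step is
$$(Q/q_b)(\sigma_b/\sigma)\le3R\cdot2R^2\le R^4,$$
and the same bound holds for $F'$. Thus a coordinate takes a given value with probability at most $R^{-99}$. It lies in a given residue class modulo $m$ with probability at most $R^4/m+R^{-99}$.

Summing over the divisors $m>R^{20}$ of $F_1$, we see that
$$F_1\ne0\qquad\text{and}\qquad\gcd(F_1,F_2)\le R^{20} \tag{4}$$
holds except with probability at most $3R^{-15}$. Note that (4) implies $0<\gcd F<Q$.

Suppose that $b\neq b'$, and fix $F$ satisfying (4). The number $M=F_1F'_2-F_2F'_1$ vanishes with probability at most $R^{-99}$. Fix $F'_1$ and $F'_2$ with $M\ne0$. Then $g=\gcd(F\times F')$ is one of the at most $R$ positive divisors of $M$, and it satisfies
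$$F_1F'_3\equiv F_3F'_1,\qquad F_2F'_3\equiv F_3F'_2\pmod g .$$
For a given divisor $g\ge Q$, these congruences determine $F'_3$ modulo $g/\gcd(g,F_1,F_2)\ge R^{80}$. So they hold with probability at most $2R^{-76}$. Altogether, the pair is good except with probability at most $R^{-14}$.

*Case 2: the types $(a,b)$ and $(a',b')$ have four distinct colors.* We may assume that $a$ or $b$ has level $\ell$, so $q_a,q_b\ge R^{99}$. Put $w=o_a-o_{a'}$. Call the pair *good* if $D'=0$ or
$$\det(D,D',w+z)\ne0\qquad\text{for all }z\in\mathbb Z^3. \tag{5}$$
If all pairs of Case 1 are good, then $D'\ne0$. Condition (5) then says that any two edges of these types are skew.

Let $|\cdot|_3$ be the 3-adic absolute value, extended to vectors by taking the maximum over the coordinates. Let $t$ be a power of 3 with $R^{48}\le t\le R^{49}$. If $x$ is a coordinate of $\xi_a$ or $\xi_b$, and $A\ne0$ and $A'$ are fixed rationals, then
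$$\Pr\bigl[\,|Ax+A'|_3\le|A|_3/t\,\bigr]\le1/t. \tag{6}$$
This holds because all solutions $x$ are congruent modulo $t$, and $t$ divides $q_a$ and $q_b$.

Fix $\xi_{a'}$ and $\xi_{b'}$ with $D'\ne0$. Some coordinate of $D'\times w$ is an affine function of a coordinate of $\xi_a$ whose coefficient has 3-adic absolute value $|D'|_3\,q_a$. By (6), except with probability at most $1/t$,
$$|D'\times w|_3>|D'|_3\,q_a/t .$$
Fix such a $\xi_a$. Apply (6) in the same way to $\det(D,D',w)=\langle D,D'\times w\rangle$ as a function of $\xi_b$. Except with probability at most $1/t$, we obtain
$$|\det(D,D',w)|_3>|D'|_3\,\frac{q_aq_b}{t^2}\ge|D'|_3\max\{q_a,q_b\}\ge|\det(D,D',z)|_3$$
for all $z\in\mathbb Z^3$. The last inequality uses $|D|_3\le\max\{q_a,q_b\}$. This implies (5). So again the pair is good except with probability at most $R^{-14}$.

*The drawing.* By (L2), at most $(\ell R)^4\le R^5$ pairs of types have highest level $\ell$. For large $\ell_0$, we have $\sum_{\ell\ge\ell_0}2^{-9\gamma\ell}<1$. Hence some choice of the offsets makes all pairs in both cases good. Any two edges can be oriented so that they fall under one of the cases, so this drawing is crossing-free.

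*The lines.* Consider a type $(a,b)$ of highest level $\ell$, with $\sigma$ and $F$ as in Case 1 for $b'=b$. Translate by $-o_a$ and scale by $1/\sigma$. The edges of this type then lie on lines of direction $F$ that meet the grid $\{0,\dots,2^h/\sigma-1\}^3$. Each such line contains a grid point $p$ for which $p-F$ is outside the grid, and there are at most $3\|F\|_\infty(2^h/\sigma)^2$ such points.

By (L1), $\sigma\ge2^{\theta\ell}/R$. Together with (3), this bounds the number of lines for the type by
$$6Q\,2^\ell\,4^h/\sigma^3\le18R^{103}\,2^{(1-3\theta)\ell}\,4^h .$$
Up to orientation, at most $\ell R^2$ types have highest level $\ell$. Since $18\ell\le R$, summing over $\ell$ proves the lemma. ∎
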